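\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
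\title[A complete set of relations on cubic hypersurfaces]{A complete set of relations among cycles\\ on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Shen found two relations among 1-cycles on a smooth cubic hypersurface $X$, attached to the secant lines of a curve and of a pair of curves. We prove that there are no others: if $\dim X\geq3$ and the ground field is algebraically closed of characteristic not 2, they generate rational equivalence. We also treat arbitrary cubics of dimension at least 3, singular or not, over a perfect field. If there is a 1-cycle of degree prime to 3, we obtain generators and relations for $\CH_r(X)$ for $1\leq r\leq\dim X-2$, and we find all the relations among lines in $\CH_1(X)$. Over an algebraically closed field, these come from triangles and from rational equivalence on the Fano scheme.
\end{abstract}
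\maketitle

\section{Introduction}
Let $X\subset\PP^n_k$, with $n\geq4$, be a cubic hypersurface. Let $F$ be its Fano scheme of lines and $\eta$ the class of a plane section. Suppose first that $X$ is smooth and $k$ is algebraically closed. The main theorem of Shen \cite{shen1} gives two relations in $\CH_1(X)$. For a curve $C$ of degree $e$ with secant lines $E_i\subset X$, one has
\begin{equation}\label{rel1}
(2e-3)C+\sum E_i=\nu\,\eta,
\end{equation}
where the integer $\nu$ is determined by degrees. For disjoint curves $C_1$ and $C_2$ of degrees $e_1$ and $e_2$, joined by finitely many lines $E_i\subset X$, one has
\begin{equation}\label{rel2}
2e_2C_1+2e_1C_2+\sum E_i=3e_1e_2\,\eta.
\end{equation}
Lines are counted with multiplicities. When $C$ has infinitely many secant lines, \eqref{rel1} remains true with $\sum E_i$ a representative of a natural class in $\CH_0(F)$; see section 2.

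These relations have mostly been used to find generators. They show that lines generate $\CH_1(X)$; see also Paranjape \cite{paranjape}. Shen \cite{shen3} extended this to smooth cubics over any field, provided that $F$ has a 0-cycle of degree one. Versions for cycles of higher dimension on smooth cubics are due to Shen \cite{shen2}, Mboro \cite{mboro} and Lyu \cite{lyu}. They lead to Lyu's theorem on the surjectivity of the cylinder maps $\CH_{r-1}(F)\to\CH_r(X)$.

We ask instead for all the relations. In Shen's setting the answer is the converse of his theorem.

\begin{thm}\label{intro smooth}
Let $X$ be smooth and let $k$ be algebraically closed with $\ch(k)\neq2$. Then $\CH_1(X)$ is the abelian group generated by the integral curves on $X$ and the symbol $\eta$, subject only to the relations \eqref{rel1} and \eqref{rel2}.
\end{thm}

This presentation does not presuppose rational equivalence on $F$; the precise statement is Theorem \ref{smooth theorem}. To go further, we attach a \emph{secant relation} to every $(r+1)$-dimensional family of length two subschemes of $X$ whose supports sweep out a set of dimension at most $r$. The relations \eqref{rel1} and \eqref{rel2} are special cases. No smoothness or finiteness is required, and $X$ may be reducible or nonreduced.

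\begin{thm}\label{intro general}
Let $X$ be any cubic hypersurface over a perfect field, carrying a 1-cycle of degree prime to $3$. For $1\leq r\leq n-3$, rational equivalence of $r$-cycles on $X$ is generated by the secant relations and by rational equivalence on $F$. If $X$ is smooth and $r=1$, the condition on degrees is also necessary.
\end{thm}

For 1-cycles, three bounded families of secant relations are enough. They are attached to a point, a line and a pair of lines. For general data they read
\begin{equation}\label{three}
\sum_{i=1}^{6}\ell_i=2\eta,\qquad 5\ell+\sum_{i=1}^{10}\ell_i=5\eta,\qquad 2\ell+2\ell'+\sum_{i=1}^{5}\ell_i=3\eta .
\end{equation}
Each one takes place on a cubic surface section. The $\ell_i$ are respectively the lines through a node, the lines meeting $\ell$, and the lines meeting both $\ell$ and $\ell'$.

\begin{thm}\label{intro lines}
Let $X$ be any cubic hypersurface over a perfect field $k$, carrying a 1-cycle of degree prime to $3$. Then $\CH_1(X)$ is the quotient of $\CH_0(F)\oplus\Z\eta$ by these three families of relations. If $k$ is algebraically closed, it is the quotient by the relations $\ell_1+\ell_2+\ell_3=\eta$ given by triangles.
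\end{thm}

Triangles are not enough over $\C((t))$, even for a smooth threefold containing a line (Example \ref{example}).

The closest earlier result is due to Shen and Vial \cite{sv1}, \cite[\S20]{sv2}. They show that, for a smooth complex cubic fourfold, the kernel of $\CH_0(F)\to\CH_1(X)$ is generated by differences of triangles. We borrow from them the use of the 27 lines to express the last relation of \eqref{three} by triangles. Our construction of secant relations is Shen's residue construction, carried out on the Hilbert square as in \cite{gs}, \cite{voisin}, \cite{shen3}, \cite{mboro} and \cite{lyu}.

\begin{rmk}
Theorem \ref{intro smooth} uses curves of all degrees, whereas Theorem \ref{intro lines} uses rational equivalence on $F$. We do not decide here whether one can do without both, that is, whether triangles generate all the relations in the free group on the lines of a smooth cubic.
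\end{rmk}

Section 2 constructs the secant relations and studies them in pencils. Theorem \ref{intro general} is proved in section 3 and Theorem \ref{intro lines} in section 4. In section 5 we show that \eqref{rel2} implies rational equivalence on $F$, and we deduce Theorem \ref{intro smooth}.

\medskip
\noindent\textbf{Notations and conventions:}\\
1. Unless otherwise stated, $k$ is perfect, $n\geq4$, and $X\subset\PP^n_k$ is defined by a nonzero cubic form $f$. Varieties are integral.\\
2. $Z_r$, $\Rat_r$ and $\CH_r$ denote the groups of $r$-cycles, of rationally trivial $r$-cycles, and their quotient. We use the intersection theory of \cite{fulton}.\\
3. On the Grassmannian of lines, $\sE$ is the rank 2 bundle of linear forms on the universal line and $g=c_1(\sE)$. The hyperplane class is $h$.\\
4. The universal line of $X$ is $p:P\to F$, with $q:P\to X$. We put $\Psi=q_*p^*$.\\
5. $\eta_r\in\CH_r(X)$ is the intersection of the divisor $X$ with a linear $\PP^{r+1}$. It has degree 3. Hence a 1-cycle of degree prime to 3 exists if and only if one of degree 1 does.

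\section{Secant relations}
In the first two subsections the field is arbitrary, and $n=3$ is allowed.

\subsection{The relation attached to a thin cycle}
A length two subscheme of $\PP^n$ is a pair $(\ell,[Q])$, where $\ell$ is a line and $Q$ is a nonzero quadratic form on $\ell$. Let $\sN\subset\Sym^2\sE$ be the line bundle spanned by $Q$. The Hilbert square $Y$ of $X$ is the locus where $f|_\ell$ lies in the subbundle $\sE\otimes\sN\subset\Sym^3\sE$. On $Y$ we can therefore write
$$
f|_\ell=Q\cdot\lambda,\qquad \lambda\in\mathrm{H}^0(Y,\sE\otimes\sN).
$$
The zero scheme of $\lambda$ is the preimage of $F$. The localized top Chern class of $\lambda$ \cite[\S14.1]{fulton}, followed by push-forward, defines
$$
\sec:\CH_{r+1}(Y)\longrightarrow\CH_{r-1}(F),\qquad r\geq1 .
$$

Let $\pi:\LL\to Y$ be the family of the lines $\ell$ and $u:\LL\to\PP^n$ the natural map. Let $D\subset\LL$ be the divisor $Q=0$. It is finite and flat of degree 2 over $Y$. Its points are the triples $(\ell,x,y)$, where $x$ is the image under $u$ and $y$ is the other zero of $Q$. In particular $D$ contains $X\times X-\Delta$ as an open subset. Put $\kappa=g+c_1(\sN)$. On $D$, the form $Q$ is the product of linear forms vanishing at $x$ and at $y$. So $c_1(\sN)=(g-h_x)+(g-h_y)$ there, and
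\begin{equation}\label{kappa}
\kappa|_D=3g-h_x-h_y .
\end{equation}

\begin{defn}
The \emph{support} of a subvariety $\Sigma\subset Y$ is $|\Sigma|=u(D_\Sigma)\subset X$. If $\dim\Sigma=r+1$, we put
$$
\nu(\Sigma)=\deg\big((\kappa-h)h^{r+1}\cap[\LL_\Sigma]\big),
$$
and we call $\Sigma$ \emph{thin} if $\dim|\Sigma|\leq r$. In that case we set
$$
\rho(\Sigma)=u_*(\kappa\cap[D_\Sigma])\in\CH_r(|\Sigma|)=Z_r(|\Sigma|)\subset Z_r(X).
$$
A cycle is thin if its components are. We extend $\nu$ and $\rho$ linearly.
\end{defn}

Thus $\nu$ depends only on the class in $\CH_{r+1}(Y)$, while $\rho$ is an actual cycle. The coefficient of a variety $Z$ in $\rho(\Sigma)$ is the degree of $\kappa$ on the fiber of $D_\Sigma$ over the generic point of $Z$.

\begin{prop}\label{relation}
For every thin $(r+1)$-cycle $\alpha$ on $Y$, we have
$$
\rho(\alpha)+\Psi(\sec\alpha)=\nu(\alpha)\,\eta_r\quad\text{in }\CH_r(X).
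$$
\end{prop}
\begin{proof}
We may take $\alpha=[\Sigma]$. On $\LL_\Sigma$, evaluation of linear forms gives an exact sequence
$$
0\to\mathscr{K}\to\pi^*(\sE\otimes\sN)\to u^*\calO(1)\otimes\pi^*\sN\to0,\qquad c_1(\mathscr{K})=\kappa-h .
$$
The image of $\lambda$ in the quotient defines a pseudo-divisor $R$ with $u^*X=D+R$. On the zero scheme of $R$, the section $\lambda$ takes values in $\mathscr{K}$. By the functoriality of Gysin maps \cite[Theorem 6.5, Proposition 14.1]{fulton}, the localized top Chern class of $\pi^*\lambda$, viewed on $u^{-1}(X)$, equals
$$
(\kappa-h)\cap(R\cdot[\LL_\Sigma])=(\kappa-h)\cap(u^*X\cdot[\LL_\Sigma])-(\kappa-h)\cap[D_\Sigma].
$$
Push this forward to $X$. The left side gives $\Psi(\sec\Sigma)$. The first term on the right gives $X\cdot u_*((\kappa-h)\cap[\LL_\Sigma])=\nu(\Sigma)\eta_r$. The last term gives $\rho(\Sigma)$, because $u_*[D_\Sigma]=0$.
\end{proof}

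\begin{defn}
Let $\eta$ be a symbol of degree 3, and put
$$
M_r=\big(Z_r(X)/\Psi(\Rat_{r-1}F)\big)\oplus\Z\eta .
$$
Let $\cl:M_r\to\CH_r(X)$ be the natural surjection, with $\cl(\eta)=\eta_r$. The \emph{secant relation} of a thin cycle $\alpha$ is the element
$$
\rel(\alpha)=\rho(\alpha)+\Psi(\sec\alpha)-\nu(\alpha)\eta\in\ker(\cl).
$$
\end{defn}

\subsection{Three kinds of thin cycles}
Let $Z\subset X$ be a geometrically reduced variety of dimension $r$ and degree $e$. We write $Z^{[2]}\subset Y$ for the closure of the set of pairs of distinct points of $Z$. If $C\neq Z$ is a geometrically reduced integral curve, we write $Z*C$ for the push-forward to $Y$ of the closure of $Z\times C-\Delta$ in $D$.

\begin{lem}\label{chords}
(a) A cycle $\alpha$ on $Z^{[2]}$ representing $g^{r-1}\cap[Z^{[2]}]$ is thin, and $\rho(\alpha)=(2e-3)Z$.\\
(b) The cycle $Z*C$ is thin. We have $\rho(Z*C)=2\deg(C)Z$ if $r\geq2$, and $\rho(Z*C)=2\deg(C)Z+2eC$ if $r=1$.
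\end{lem}
\begin{proof}
Thinness is clear, and the coefficients may be computed over an algebraic closure. The scheme $D_{Z^{[2]}}$ is the closure of $Z\times Z-\Delta$. Its fiber over a general point $x\in Z$ is the blow-up of $Z$ at $x$. There $h_x=0$ and $g=h_y-E$, with $E$ the exceptional divisor. By \eqref{kappa}, the class $g^{r-1}\kappa$ has degree $3(e-1)-e$ on this fiber. This proves (a).

The pull-back of $Z*C$ to $D$ is the sum of the closures of $Z\times C-\Delta$ and $C\times Z-\Delta$. The fiber of the first over a general $x\in Z$ is $C$, on which $g=h_y$ and $\kappa=2h_y$. The second maps to $C$. It contributes only if $r=1$, and then symmetrically.
\end{proof}

For $r=1$, the elements $\rel(C^{[2]})$ and $\rel(C_1*C_2)$ are the relations \eqref{rel1} and \eqref{rel2}. Indeed, if $C_1$ and $C_2$ are disjoint, the bundle $\sE\otimes\sN$ on $C_1\times C_2$ has Chern roots $2h_x+h_y$ and $h_x+2h_y$. Hence there are $5e_1e_2$ secant lines and $\nu=3e_1e_2$.

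Next, let $\TT$ be the scheme of pairs $(x,\ell)$ with $x\in X\cap\ell$ such that $f|_\ell$ vanishes to order at least two at $x$. The fibers of $\TT\to X$ are projective spaces of dimension $n-2$ or $n-1$, with hyperplane class $g$. Sending $(x,\ell)$ to the divisor $2x$ on $\ell$ defines a morphism $j:\TT\to Y$. It is universally injective, and its image is the locus of geometrically nonreduced subschemes.

Let $Z\subset X$ be a closed point or an integral curve. Choose a linear subspace of dimension $r+1-\dim Z$ in the fiber of $\TT$ over the generic point of $Z$; this is always possible when $r\leq n-3$. Let $W\subset\TT$ be its closure. We write $\tau(Z)=j_*[W]$ for any cycle obtained in this way. It is thin.

\begin{lem}\label{tangents}
(a) If $Z$ is a point, then $\nu(\tau(Z))=2\deg Z$. If $Z$ is a curve, then $\nu(\tau(Z))\equiv\deg Z \pmod 2$.\\
(b) Let $W\subset\TT$ be a surface lying over an integral curve $C$, with generic fiber of degree $d$. Then $\rho(j_*[W])=6d\,C$.
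\end{lem}
\begin{proof}
On $\TT$ the Chern roots of $\sE$ are $a=h_x$ and $b=g-h_x$, and $\kappa=a+3b$ by \eqref{kappa}. We have $\pi_*h^{i+1}=s_i$, where $s_i=a^i+a^{i-1}b+\dots+b^i$. Since $a^2=0$ over $Z$, we get
$$
\nu(\tau(Z))=\int_W(\kappa s_r-s_{r+1})=\int_W(3bs_r-b^{r+1})=\int_W(2b^{r+1}+3ab^r).
$$
This gives (a). For (b), the pull-back of $D$ to $\TT$ is twice the section $x$, and $\kappa=3g$ on the fibers of $\TT\to X$.
\end{proof}

\subsection{Thin cycles in pencils}
From now on $k$ is perfect. Put $K=k(t)$. For a cycle $\gamma$ on $V_K$, where $V$ is a $k$-scheme, let $\gamma_0$ and $\gamma_\infty$ be the cycles cut out on the closure of $\gamma$ in $V\times\PP^1$ by the fibers over $0$ and $\infty$.

\begin{lem}\label{pencil}
(a) The group $\Rat_r(X)$ is generated by the cycles $Z_0-Z_\infty$, where $Z\subset X_K$ is a geometrically reduced variety of dimension $r$ which is not defined over $k$.\\
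(b) Let $\alpha$ be a thin $(r+1)$-cycle on $Y_K$. For $s=0,\infty$, the cycle $\alpha_s$ is thin and $\rho(\alpha_s)=\rho(\alpha)_s$. Consequently
$$
\rel(\alpha_0)-\rel(\alpha_\infty)=\rho(\alpha)_0-\rho(\alpha)_\infty\quad\text{in }M_r.
$$
\end{lem}
\begin{proof}
(a) Let $\varphi$ be a rational function on a variety $T\subset X$ of dimension $r+1$. We may assume that $\varphi$ is transcendental over $k$. In characteristic $p>0$ we may also assume that it is not a $p$-th power. Since $k$ is perfect, $k(T)$ is then separable over $k(\varphi)$. The generic fiber $Z$ of $\varphi$ has the required properties, and $\divisor(\varphi)=Z_0-Z_\infty$.

(b) Let $\Sigma$ be a component of $\alpha$. Let $\overline\Sigma\subset Y\times\PP^1$ and $\mathcal{Z}\subset X\times\PP^1$ be the closures of $\Sigma$ and $|\Sigma|$. Since $D$ is flat over $Y$, the scheme $D_{\overline\Sigma}$ maps into $\mathcal{Z}$. The fibers of $\mathcal{Z}\to\PP^1$ have dimension at most $r$, so $\Sigma_s$ is thin. The push-forward of $\kappa\cap[D_{\overline\Sigma}]$ to $\CH_{r+1}(\mathcal{Z})=Z_{r+1}(\mathcal{Z})$ is the closure of $\rho(\Sigma)$. Intersection with a fiber commutes with flat pull-back, Chern classes and proper push-forward. Hence $\rho(\Sigma_s)=\rho(\Sigma)_s$ in $\CH_r(\mathcal{Z}_s)=Z_r(\mathcal{Z}_s)$. Finally, $\alpha_0$ and $\alpha_\infty$ are rationally equivalent on $Y$, so $\sec$ and $\nu$ agree on them.
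\end{proof}

We will also need the list of all thin surfaces.

\begin{lem}\label{list}
A thin surface $\Sigma\subset Y$ is a component of some $C^{[2]}$ or $C*C'$, or else $[\Sigma]=j_*[W]$ for a surface $W\subset\TT$ lying over a curve or a point.
\end{lem}
\begin{proof}
If $\Sigma\not\subset j(\TT)$, then $D_\Sigma$ maps onto a union of two-dimensional components of $|\Sigma|\times|\Sigma|$, and we are in the first case. Otherwise let $W=j^{-1}(\Sigma)_{\mathrm{red}}$. It is enough to show that $W\to\Sigma$ is generically unramified, and we can check this over $\bar k$. If $W$ lies over a point, it embeds in the Grassmannian. If it lies over a curve $C$, then at a general point $(x,\ell)$ of $W$ the line $\ell$ is not tangent to $C$ at $x$. The fiber over $\ell$ of the map from $W$ to the Grassmannian is a subscheme of $\ell\cap C$, so it is reduced at $x$.
\end{proof}

\section{Completeness of the secant relations}

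\begin{thm}\label{main theorem}
Let $X\subset\PP^n_k$ be a cubic hypersurface over a perfect field, with $n\geq4$.\\
\indent(a) Assume that $X$ has a 1-cycle of degree prime to $3$. Then for $1\leq r\leq n-3$, the kernel of $\cl:M_r\to\CH_r(X)$ is generated by the secant relations.\\
\indent(b) Assume that $X$ is smooth and that every 1-cycle has degree divisible by $3$. Then the kernel of $\cl:M_1\to\CH_1(X)$ is not generated by the secant relations.
\end{thm}

\begin{proof}
(a) Let $G$ be the quotient of $M_r$ by the secant relations. Let $Z\subset X_K$ be as in Lemma \ref{pencil}(a), of degree $e$, and put $z=Z_0-Z_\infty$. We apply Lemma \ref{pencil}(b) to the two cycles of Lemma \ref{chords}. In the second one we use $C_K$, where $C\subset X$ is any integral curve. We obtain
$$
(2e-3)z=0,\qquad 2\deg(C)\,z=0\qquad\text{in }G .
$$
The degrees of the curves on $X$ have no common factor, so $2z=0$, and hence $z=0$. Thus $\Rat_r(X)$ maps to zero in $G$.

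There is a 1-cycle of degree one on $X$, and therefore also a 0-cycle of degree one. By Lemma \ref{tangents}(a), the function $\nu$ takes on thin cycles both the value 2 and an odd value. So $\eta$ is equal in $G$ to an $r$-cycle. It follows that $Z_r(X)\to G$ induces a surjection $\CH_r(X)\to G$. Its composition with $\cl$ is the identity, so $G\cong\CH_r(X)$.

(b) The variety $F$ is geometrically irreducible \cite{ak}. Over a finite field it would have a 0-cycle of degree one by the Lang--Weil estimates. Hence $k$ is infinite, and $X$ has a smooth plane section $E$. Since $E$ is not a union of lines, its coefficient is well defined on $M_1$.

The curve $E$ is geometrically integral, so $E^{[2]}$ and $E*C'$ are integral for every integral curve $C'\neq E$. By Lemmas \ref{list}, \ref{chords} and \ref{tangents}, the coefficient of $E$ in the relation of a thin surface is $0$, $3$, $2\deg C'$ or $6d$. All these numbers are divisible by 3. So the element $E-\eta$ of the kernel is not a combination of secant relations.
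\end{proof}

\section{Relations among lines}
In this section $r=1$. The map $\Psi:Z_0(F)\to Z_1(X)$ is injective, so we may regard
$$
A=\CH_0(F)\oplus\Z\eta
$$
as a subgroup of $M_1$. It contains the following secant relations.
\begin{itemize}
\item[(I)] $\rel(\tau(x))$, for a closed point $x\in X$.
\item[(II)] $\rel(\tau(\Psi w))$, for a closed point $w\in F$.
\item[(III)] $\rel(\Sigma)$, where $\Sigma$ is the union of the Galois conjugates of $\ell*\ell'$, for two distinct lines $\ell,\ell'\subset X_{\bar k}$.
\end{itemize}
These are the three families whose general members are displayed in \eqref{three}.

\begin{thm}\label{lines theorem}
Assume that $X$ has a 1-cycle of degree prime to $3$. Then $\cl:A\to\CH_1(X)$ is surjective, and its kernel is generated by the relations {\rm(I)}, {\rm(II)} and {\rm(III)}.
\end{thm}

By a \emph{triangle} we mean three lines in a plane $\Pi$, not necessarily distinct, such that $f|_\Pi$ is a scalar multiple (possibly zero) of the product of their equations.

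\begin{cor}\label{triangles}
If $k$ is algebraically closed, then $\CH_1(X)$ is the quotient of $A$ by the elements $\ell_1+\ell_2+\ell_3-\eta$, where $(\ell_1,\ell_2,\ell_3)$ runs over the triangles.
\end{cor}

We will invert $\cl$ on cycles of degree one by means of a quadratic map. Let $\bar A$ be the quotient of $A$ by the relations (I). Define
$$
s:\CH_2(Y)\to\bar A,\qquad s(\alpha)=\sec\alpha-\nu(\alpha)\eta .
$$
For a thin 2-cycle $\alpha$, let $\delta(\alpha)\in Z_2(X\times X)$ be the cycle obtained by pulling $\alpha$ back to $D$ and pushing it forward by $(x,y)$.

\begin{lem}\label{invariants}
For a thin 2-cycle $\alpha$, the element $s(\alpha)$ depends only on the cycles $\delta(\alpha)$ and $\rho(\alpha)$.
\end{lem}
\begin{proof}
Suppose that $\delta(\alpha)=0$ and $\rho(\alpha)=0$. Distinct surfaces not contained in $j(\TT)$ have nonzero images under $\delta$, with no common component. So by Lemma \ref{list} we have $\alpha=j_*W$, where $W$ is a 2-cycle on $\TT$ lying over finitely many curves. By Lemma \ref{tangents}(b), the fiber of $W$ over the generic point of each curve has degree zero. It is a 1-cycle on a projective space, so it is rationally trivial. Hence $W$ is rationally equivalent to a cycle supported in closed fibers of $\TT\to X$, and then to a combination of planes in these fibers. Finally, $s(\tau(x))=0$ by the definition of $\bar A$.
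\end{proof}

For each integral curve $C$, choose $\tau(C)$ and put $C*C=2C^{[2]}+\tau(C)$. We extend $*$ to a symmetric bilinear map on $Z_1(X)$. We then extend $C\mapsto C^{[2]}$ to $Z_1(X)$ by the rule
$$
(z+z')^{[2]}=z^{[2]}+z'^{[2]}+z*z' .
$$
For cycles $z$ and $z'$ of degrees $e$ and $e'$, we have
\begin{equation}\label{formulas}
\begin{aligned}
\rho(z*z')&=2e'z+2ez', &\qquad \delta(z*z')&=z\times z'+z'\times z,\\
\rho(z^{[2]})&=(2e-3)z, & \delta(z^{[2]})&=z\times z .
\end{aligned}
\end{equation}
For integral curves this follows from Lemmas \ref{chords} and \ref{tangents}. The general case follows because the two sides of each formula obey the same addition rule. Put
$$
\mu(z)=s(z^{[2]}),\qquad\beta(z,z')=s(z*z').
$$

\begin{prop}\label{quadratic}
The elements $\mu(z)$ and $\beta(z,z')$ of $\bar A$ depend only on the classes of $z$ and $z'$ in $\CH_1(X)$.
\end{prop}
\begin{proof}
Let $Z\subset X_K$ be a curve as in Lemma \ref{pencil}(a), and let $\alpha=Z^{[2]}$. The map $\rho$ commutes with specialization by Lemma \ref{pencil}(b), and the same argument applies to $\delta$. The closure of $Z$ is flat over $\PP^1$, so $(Z\times_KZ)_0=Z_0\times Z_0$. Hence $\rho(\alpha_0)=(2e-3)Z_0$ and $\delta(\alpha_0)=Z_0\times Z_0$, and similarly at $\infty$. By \eqref{formulas} and Lemma \ref{invariants},
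$$
\mu(Z_0)=s(\alpha_0)=s(\alpha_\infty)=\mu(Z_\infty).
$$
Taking $\alpha=Z*C_K$ instead gives $\beta(Z_0,C)=\beta(Z_\infty,C)$ for every curve $C$. This proves the claim for $\beta$. The addition rule now gives $\mu(z+Z_0)=\mu(z+Z_\infty)$ for all $z$, which is the claim for $\mu$.
\end{proof}

For a line $\ell$ we have $\rho(\ell^{[2]})=-\ell$ and $\nu(\ell^{[2]})=0$, and $\sec(\ell^{[2]})$ is a multiple of the point $\ell\in F$. Comparing degrees in Proposition \ref{relation}, we find
\begin{equation}\label{one line}
\sec(\ell^{[2]})=\ell,\qquad\rel(\ell^{[2]})=0 .
\end{equation}
In the same way, the union of the conjugates of $\ell^{[2]}$ has zero relation for any line $\ell\subset X_{\bar k}$.

\begin{proof}[Proof of Theorem \ref{lines theorem}]
If $z$ has degree one, then $\cl(\mu(z))=-\rho(z^{[2]})=z$. Such cycles generate $\CH_1(X)$, so $\cl$ is surjective.

Let $A'$ be the quotient of $A$ by (I), (II) and (III). We claim that $\CH_0(F)\to A'$ is surjective. Let $\sum n_iC_i$ be a 1-cycle of degree one and put $\alpha=\sum n_i\tau(C_i)$. By Lemma \ref{tangents} and Proposition \ref{relation}, the 0-cycle $\sec\alpha$ has odd degree $3\nu(\alpha)-6$. So $F$ has a closed point of odd degree. The relation (II) at this point shows that an odd multiple of $\eta$ comes from $\CH_0(F)$. The relations (I), applied to a 0-cycle of degree one on $X$, show the same for $2\eta$. This proves the claim.

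Now let $w\in Z_0(F)$ have degree one. By \eqref{one line}, the relation $\rel((\Psi w)^{[2]})$ is a combination of relations (II) and (III). Since $\rho((\Psi w)^{[2]})=-\Psi w$, we obtain
$$
\mu(\Psi w)=w\quad\text{in }A'.
$$
By Proposition \ref{quadratic}, an element of $A'$ of degree one is therefore determined by its image in $\CH_1(X)$. Translating by one such element, we conclude that $A'\to\CH_1(X)$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triangles}]
The triangle relations hold in $\CH_1(X)$, since $\eta_1=X\cdot[\Pi]$. We have to derive (I), (II) and (III) from them. We begin with two facts on cubic surfaces.

First, on a smooth cubic surface $S$, all relations in $\Pic(S)$ among $\eta$ and the 27 lines follow from triangles. In Schl\"afli's notation, the triangles are $(a_i,b_j,c_{ij})$ and $(c_{ij},c_{kl},c_{mn})$. Modulo the first kind, $d=b_i-a_i$ is independent of $i$ and $c_{ij}=\eta-d-a_i-a_j$. The second kind then gives $\sum a_i=2\eta-3d$. So the quotient by triangles is generated by the seven elements $a_1,\dots,a_5,d,\eta$. It maps onto $\Pic(S)\cong\Z^7$, hence isomorphically.

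Second, consider a surface $x_0f_2+f_3=0$, where $f_2$ and $f_3$ define a smooth conic and a cubic in $\PP^2$ meeting transversally. Let $\ell_1,\dots,\ell_6$ be the lines through the node and let $(\ell_i,\ell_j,m_{ij})$ be the triangles that they span. Then $(m_{12},m_{34},m_{56})$ is also a triangle. So $\sum\ell_i=2\eta$ follows from triangles.

We reduce to these cases by deforming $X$ to $X'=\{f+tf'=0\}$ over an algebraic closure of $k(t)$. Triangles specialize to triangles, and $\sec$ commutes with specialization \cite[\S20.3]{fulton}.

For (I), the cycle $\tau(x)$ consists of the lines through $x$ in a 3-space $\Lambda$ on which $f$ vanishes doubly at $x$. We choose $f'$ so that it cuts out on $\Lambda$ a nodal surface as above, with node $x$. Then $X'\cap\Lambda$ is also of this kind. The relation of $\tau(x)$ on $X'$ is $\sum\ell_i-2\eta$, and we specialize.

For (III), we choose a 3-space $\Lambda\supset\ell\cup\ell'$, and $f'$ cutting out on $\Lambda$ a smooth surface that contains both lines. Then $S=X'\cap\Lambda$ is smooth. By Proposition \ref{relation} applied to $S$, the relation of $\ell*\ell'$ on $X'$ is a relation in $\Pic(S)$ among $\eta$ and the lines of $S$. Hence it follows from triangles, and we specialize again.

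For (II), we argue in the same way with the cycle $\tau(\ell)$ of lines tangent to $S$ at points of $\ell$. Its specialization has $\delta=0$ and $\rho=6\ell$. By Lemma \ref{invariants}, it gives the relation (II) modulo (I).
\end{proof}

\begin{ex}\label{example}
Consider the complex cubic form
$$
f_0=x_0^3+ax_0x_1x_4+bx_0x_2x_3+x_1^2x_3+x_3^2x_4+x_4^2x_2+x_2^2x_1 .
$$
It is smooth for $a=b=0$, hence for general $a,b\neq0$, which we fix. It is invariant under $\sigma:x_i\mapsto\zeta^ix_i$, with $\zeta$ a primitive fifth root of unity. The $\sigma$-invariant planes are the ten coordinate planes. On each of them $f_0$ defines either a cuspidal cubic, or a line and a smooth conic.

Let $k=\C((t))$ and $v^5=t$. The form $f_0(x_0,vx_1,\dots,v^4x_4)$ defines a smooth threefold $X$ over $k$, which contains the line $x_0=x_2=x_3=0$. Suppose that a plane defined over an extension $k'$ of degree prime to 5 cuts out a triangle geometrically. Rescaling gives such a plane for $f_0$ over $k'(v)$, on which the Galois group of $k'(v)/k'$ acts through $\langle\sigma\rangle$. Its specialization is $\sigma$-invariant, which is impossible. So the coefficient of $\eta$ in the norm of any triangle relation is divisible by 5. In the relation (I) at a $k$-point this coefficient is $-2$. Thus Corollary \ref{triangles} fails over $k$, even if one allows norms from finite extensions.
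\end{ex}

\section{The two relations on a smooth cubic}
In this section $X$ is smooth and $k$ is algebraically closed with $\ch(k)\neq2$. Then $F$ is smooth and irreducible of dimension $d=2n-6\geq2$; see \cite{ak}.

We call a pair $(C_1,C_2)$ of integral curves \emph{finite} if the curves are disjoint and only finitely many lines of $X$ meet both. Its secant lines are counted with the lengths of the zero scheme of $\lambda$ on $C_1\times C_2$. Let $R_2\subset Z_1(X)\oplus\Z\eta$ be the subgroup generated by the relations \eqref{rel2} of the finite pairs.

\begin{thm}\label{smooth theorem}
For each integral curve $C\subset X$ which is not a line, choose a 0-cycle $\sum E_i$ representing $\sec(C^{[2]})$, for instance the cycle of secant lines if these are finite in number. Then the kernel of $Z_1(X)\oplus\Z\eta\to\CH_1(X)$ is generated by $R_2$ and the resulting relations \eqref{rel1}, one for each curve.
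\end{thm}

The main step is the following.

\begin{prop}\label{key}
We have $\Psi(\Rat_0F)\subset R_2$.
\end{prop}

\subsection{Good curves on the Fano variety}
Put $\omega(x,y)=\sum y_i\,\partial_if(x)$. For $x,y\in X$ we have $f(sx+ty)=s^2t\,\omega(x,y)+st^2\,\omega(y,x)$. Let $I\subset X\times X$ be the scheme $\omega(x,y)=\omega(y,x)=0$. Away from the diagonal it is the zero scheme of $\lambda$, and it is isomorphic to $P\times_FP-\Delta$. Its fiber $I_y\subset X$ is the cone of lines through $y$.

A line is \emph{free} if its normal bundle in $X$ is globally generated, and $q$ is smooth along free lines. On a smooth cubic threefold in characteristic not 2, the non-free lines form a curve in the Fano surface \cite[Corollary 1.9]{murre}. A free line of a smooth threefold section of $X$ is free on $X$. Hence the general line of $X$ is free.

The next lemma is the finiteness of Eckardt points, which is well known over $\C$; see \cite[Lemma 2.1]{shen2}.

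\begin{lem}\label{eckardt}
For all but finitely many $y\in X$, the cone $I_y$ has codimension 2 in $X$.
\end{lem}
\begin{proof}
The tangent hyperplane section at $y$ has an equation $x_0f_2+f_3=0$, and $I_y$ is given by $f_2=f_3=0$. This section has isolated singularities and dimension at least 2, so it is integral. Thus $f_2$ and $f_3$ are coprime unless $f_2=0$. The latter means that the nonzero linear form $\omega(y,\cdot)$ divides the quadratic form $\omega(\cdot,y)$. If this happened along a curve, the quotient would be a section of $\calO(-1)^{n+1}$ on its normalization, hence zero. But $\omega(\cdot,y)\neq0$, since its differential at $y$ is $2\omega(y,\cdot)$.
\end{proof}

It follows that the preimage under $q$ of a subset of codimension at least 2 again has codimension at least 2. So a general line avoids any given such subset.

For an integral curve $C$, the lemma also gives $\dim I\cap(C\times X)\leq n-2$. Hence the lines meeting $C$ do not cover $X$, and the set
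$$
\Omega_C=\{y\in X: C\subset I_y\}
$$
has codimension at least 2. In particular, \emph{the pair $(C,m)$ is finite for a general line $m$}.

\begin{defn}
Let $B\subset F$ be an integral curve and $P_B=p^{-1}(B)$. We call $B$ \emph{good} if the following holds for a general point $(\ell,y)\in P_B$: the line $\ell$ is free, and outside a finite set the scheme $P_B\times_XI_y$ coincides with the reduced fiber $p^{-1}(\ell)$.
\end{defn}

\begin{lem}\label{good}
The group $\Rat_0F$ is generated by the divisors of rational functions on good curves.
\end{lem}
\begin{proof}
Let $\varphi$ be a rational function on an integral curve $B_0\subset F$. Choose forms $s_1,\dots,s_{d-1}$ in the Pl\"ucker coordinates which cut out on $F$ a curve containing $B_0$ with multiplicity one. Choose forms $a$ and $b$ of equal positive degree, nonzero on each component of this curve, such that $a/b=\varphi$ on $B_0$ and $a/b=1$ on the other components.

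For forms $t=(t_1,\dots,t_{d-1})$ such that $\{t=ab=0\}$ is finite, put
$$
\langle t\rangle=[t=a=0]-[t=b=0]\in Z_0(F).
$$
This cycle is the sum, with multiplicities, of the divisors of $a/b$ on the components of the curve $\{t=0\}$. It is additive with respect to products in each $t_i$, and it depends on $t_i$ only modulo $ab$. Fix a large integer $N$. Then $\divisor(\varphi)=\langle s_1,\dots,s_{d-1}\rangle$ is a signed sum of cycles $\langle t\rangle$ with
$$
t_i=s_i^{N_i}+ab\,r_i,\qquad N_i\in\{N,N+1\},
$$
where the $r_i$ are general forms of the appropriate degrees. We show that every component $B$ of $\{t=0\}$ is good.

Let $U=\{ab\neq0\}\subset F$. The set $B-U$ lies in the finite set $\Sigma_0=\{s_1=\dots=s_{d-1}=ab=0\}$, which does not depend on the $r_i$. By varying the $r_i$, we can prescribe the values of $t$ at two distinct points of $U$, or its first order jet at one point. The usual dimension count then gives two properties.
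\begin{itemize}
\item[(i)] The curve $B\cap U$ is smooth, and its general tangent direction avoids any proper closed subset of $\PP(T_U)$ given in advance.
\item[(ii)] Over $U\times U-\Delta$, a given closed subset of $P\times P$ of codimension at least 2 meets $P_B\times P_B$ in dimension at most 2.
\end{itemize}

Let $(\ell,y)\in P_B$ be general. By Lemma \ref{eckardt}, property (ii) applies to the preimage of $I$. So $P_B\times_XI_y$ has only finitely many points over $(B\cap U)-\{\ell\}$. By (i), the line $\ell$ is free and $y\notin\Omega_{\ell'}$ for all $\ell'\in\Sigma_0$. So there are also only finitely many points over $B-U$.

It remains to check that $P_B\times_XI_y$ is generically reduced along $p^{-1}(\ell)$. The tangent vector of $B$ at $\ell$ is a section $v$ of the normal bundle of $\ell$. The equation $\omega(y,\cdot)$ vanishes on $p^{-1}(\ell)$, and its normal derivative at $x\in\ell$ is $\omega(y,v(x))$. The vanishing of this expression for all $x,y\in\ell$ is a closed condition on $(\ell,v)$. If it held for all $v$ on a free line, the tangent hyperplane of $X$ would be constant along that line. This is impossible because the Gauss map is finite. So the condition is proper, and (i) completes the proof.
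\end{proof}

\subsection{Rational equivalence from secant lines}
We will realize a good curve as a component of a family of secant lines. We will then choose a rational function which is constant on all the other components.

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{good}, it is enough to treat a good curve $B$. Let $\tilde B$ be its normalization. We prove the following claim.

\smallskip
\emph{For every finite set $\Sigma_1\subset\tilde B$, there is an effective divisor $\fm$ on $\tilde B$, disjoint from $\Sigma_1$, such that $\Psi(\divisor\varphi)\in R_2$ whenever $\varphi\equiv1 \pmod\fm$.}
\smallskip

Applying the claim twice gives two such divisors $\fm$ and $\fm'$ with disjoint supports. By weak approximation, every element of $k(B)^*$ is a product $\varphi\varphi'$ with $\varphi\equiv1\pmod\fm$ and $\varphi'\equiv1\pmod{\fm'}$. So the claim implies the proposition.

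\emph{Step 1: two sections of the ruled surface.} Let $S=q(P_B)$. For general $\ell\in B$, goodness shows that $P_B\times_X\ell$ is the reduced fiber $p^{-1}(\ell)$ outside a finite set. Hence $P_B\to S$ is birational. Let $C$ and $\Gamma$ be the sections of $S$ by two general hyperplanes $H$ and $H'$. These contain no line of $B$, so $C$ and $\Gamma$ are integral curves birational to $B$.

For general $\ell\in B$, put $x=\ell\cap H$ and $y=\ell\cap H'$. Since $B$ is good and the triple $(\ell,H,H')$ is general, the scheme $C\cap I_y$ is the reduced point $x$. Let
$$
J=I\cap\big(C\times(X-C)\big),
$$
and let $\Gamma'\subset J$ be the closed curve traced by $(x,y)$. It maps birationally to $\Gamma$ and to $B$. Since $\ell$ is free, $J$ is smooth of dimension $n-2$ at $(x,y)$. The fiber of the second projection $J\to X$ over $y$ is the reduced point $(x,y)$. Therefore the preimage of $\Gamma$ in $J$ is generically reduced along $\Gamma'$, and it has no other component dominating $\Gamma$.

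Let $\ell_0$ be a line coming from $\Sigma_1$. A general point $x\in C$ is general in $S$, so $\ell_0\not\subset I_x$ by goodness. Since $I$ is symmetric, $\ell_0\not\subset\Omega_C$. Also $\ell_0\neq C$. As $H'$ is general, the map $\tilde B\to\Gamma$ sends no point of $\Sigma_1$ into $C\cup\Omega_C$.

\emph{Step 2: a surface through $\Gamma$.} Choose a line $m$ such that $(\Gamma,m)$ is finite. Let $T\subset X$ be the surface cut out by $n-3$ general forms of large degree in the ideal of $\Gamma$. It meets $C\cup m$ in a finite set. Put
$$
N=I\cap\big(C\times(T-C)\big),\qquad N'=I\cap\big(m\times(T-m)\big).
$$
Both schemes have dimension at most one. Over $\Gamma$ this follows from Step 1 and the choice of $m$. Elsewhere it holds because $n-3$ general forms cut a scheme of dimension at most $n-2$. By Step 1, the ideal of $\Gamma$ generates the maximal ideal of $\calO_{J,\Gamma'}$, which is a regular local ring of dimension $n-3$. So $\Gamma'$ is a component of $N$ of multiplicity one. No other component of $N$ or $N'$ dominates $\Gamma$.

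\emph{Step 3: the function.} Let $\Theta_0\subset T$ be the union of the closures of the images of all the components of $N$ and $N'$ other than $\Gamma'$. Let $\Phi$ be the finite set consisting of
\begin{itemize}
\item the points of $T\cap(C\cup m)$;
\item the points to which some component of $N$ or $N'$ is contracted;
\item one point outside $\Gamma$ on each component of $T$ and on each curve in $\Theta_0$.
\end{itemize}
Since $(\Gamma,m)$ is finite, we have $\Phi\cap\Gamma\subset C\cup\Omega_C$. The set $\Phi\cap\Gamma$ is not empty, as it contains $C\cap\Gamma$.

Put $\Theta=\Theta_0\cup\Phi$, and let $\calO$ be the semilocal ring of $X$ at $\Phi$. Since $\Gamma\not\subset\Theta$, the ideal $\mathscr{I}_\Theta\subset\calO$ has nonzero image in the semilocal ring of $\Gamma$ at $\Phi\cap\Gamma$. This image contains every function vanishing to sufficiently high order at the points of $\tilde B$ above $\Phi\cap\Gamma$. Let $\fm$ be a correspondingly large divisor supported on these points. By Step 1 it is disjoint from $\Sigma_1$.

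Let $\varphi\equiv1\pmod\fm$. Then $\varphi$ lifts to an element of $1+\mathscr{I}_\Theta$, which is a unit of $\calO$. Write this unit as $a/b$, where $a$ and $b$ are forms of the same degree with no zero on $\Phi$. Thus $a/b=\varphi$ on $\Gamma$ and $a/b=1$ on $\Theta$. Consider the 1-cycle of degree zero
$$
z=[T\cap\{a=0\}]-[T\cap\{b=0\}].
$$
The set $T\cap\{ab=0\}$ is disjoint from $C\cup m$, and $ab$ vanishes identically on no component of $N$ or $N'$. So each curve in $T\cap\{ab=0\}$ forms a finite pair with $C$, and also with $m$.

We now sum the relations \eqref{rel2} for $C$ and these curves, with the coefficients of $z$. The terms in $C$ and in $\eta$ cancel, because $\deg z=0$. The secant lines are obtained by intersecting $C\times(T-C)$ first with $a=0$ or $b=0$, and then with $\lambda=0$. By the commutativity of refined intersections \cite[Theorem 6.4]{fulton}, we may reverse the order. This is an equality of cycles, since the supports are finite.

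The secant lines therefore add up to the divisors of $a/b$ on the components of $N$, taken with multiplicities and pushed forward to $F$. Only $\Gamma'$ contributes. It contributes $\divisor\varphi$, because the points of $\tilde B$ missing from $\Gamma'$ lie above $C\cap\Gamma$, where $\varphi$ is a unit. Hence
$$
2\deg(C)\,z+\Psi(\divisor\varphi)\in R_2 .
$$
The same computation with $m$ and $N'$ gives $2z\in R_2$. So $\Psi(\divisor\varphi)\in R_2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth theorem}]
Let $G$ be the quotient of $Z_1(X)\oplus\Z\eta$ by the given relations. It maps onto $\CH_1(X)$ by Proposition \ref{relation}. By Proposition \ref{key}, there is a natural map $A\to G$.

We first show that $\CH_0(F)\to G$ is surjective. Let $C$ be a curve of degree $e$ which is not a line. By \eqref{rel1}, the element $(2e-3)C$ comes from $A$. So does $2C$, by \eqref{rel2} for $C$ and a general line. Hence $A\to G$ is surjective. Now work modulo the image of $\CH_0(F)$. Relation \eqref{rel2} for two lines gives $3\eta=0$. Let $C$ be a smooth conic on a smooth cubic surface section. Its only secant line is the residual line, so \eqref{rel1} gives $C=\eta$. Relation \eqref{rel2} for $C$ and a general line gives $2C=6\eta$. Thus $4\eta=0$, and so $\eta=0$.

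It remains to show that two 0-cycles $w_1,w_2$ of degree one on $F$, with $\Psi w_1=\Psi w_2$ in $\CH_1(X)$, are equal in $G$. Let $\theta\in A$ be the relation \eqref{rel2} of one finite pair of lines. Let $A_0$ be the subgroup generated by the differences of two such relations. It lies in $\CH_0(F)$ and maps to zero in $G$.

For a finite pair of lines we have $\beta(\ell,\ell')=\theta-2\ell-2\ell'$ in $\bar A/A_0$. Let $w,w'\in Z_0(F)$ have degrees $e$ and $e'$. We can move $w'$ in its class until each of its lines forms a finite pair with each line of $w$. By Proposition \ref{quadratic}, it follows that
$$
\beta(\Psi w,\Psi w')=ee'\theta-2e'w-2ew'\quad\text{in }\bar A/A_0 .
$$
Consequently
$$
\mu(\Psi w)=\binom e2\theta+(3-2e)w\quad\text{in }\bar A/A_0 ,
$$
because the two sides obey the same addition rule and agree on single lines by \eqref{one line}. For $e=1$ this reads $\mu(\Psi w)=w$. By Proposition \ref{quadratic} again, $w_1=w_2$ in $\bar A/A_0$.

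Finally, $X$ is chain connected by lines, so $\CH_0(X)=\Z$, and $\TT\to X$ is a projective bundle. Hence all the cycles $\tau(x)$ are rationally equivalent on $Y$, and the relations (I) are a single element $\sigma\in A$. Its coefficient of $\eta$ is $-2$. We have shown that $w_1-w_2\in A_0+\Z\sigma$. Comparing the coefficients of $\eta$ gives $w_1-w_2\in A_0$. So $w_1=w_2$ in $G$.
\end{proof}

\end{document}
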